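\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CL}{\mathcal L_\mu}
\newcommand{\CE}{\mathcal E}
\newcommand{\CT}{\mathcal T}
\newcommand{\CW}{\mathcal W}
\newcommand{\CR}{\mathcal R}
\newcommand{\Lp}{(-\Delta_p)^s}
\newcommand{\bW}{\mathbf W}
\newcommand{\bG}{\mathbf G}
\newcommand{\sk}{\mathsf k}
\newcommand{\sm}{\mathsf m}
\newcommand{\sn}{\mathsf n}
\newcommand{\bx}{\langle\xi\rangle}
\DeclareMathOperator*{\einf}{ess\,inf}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Quasilinear fractional Hardy equations]{Potential estimates and measure data for quasilinear equations involving fractional Hardy operators}
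\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove matching upper and lower pointwise bounds for nonnegative solutions of $(-\Delta_p)^su+\mu|x|^{-sp}u^{p-1}=\nu$, for all $0<s<1$, $1<p<N/s$ and all nonzero $\mu$ above the critical Hardy coupling. These bounds replace the Green function estimates of the case $p=2$. They show that distant scales contribute through a linear potential, and not through a Wolff potential as they do when $\mu=0$. We deduce a necessary and sufficient condition on the measure $\nu$ for solvability. For the equation with absorption we obtain an existence theorem with measure data and the exact condition under which the origin carries a fundamental singularity.

\medskip
\noindent Key words: \textit{Fractional $p$-Laplacian; Hardy potential; Wolff potential; Radon measures.}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
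Let $N\ge2$, $s\in(0,1)$, $1<p<N/s$ and $\mu\in\R$. Put $J(a)=|a|^{p-2}a$ and $K(x,y)=|x-y|^{-N-sp}$, and consider the operator
\[
\CL u:=\Lp u+\frac{\mu}{|x|^{sp}}J(u),\qquad \Lp u(x):=\mathrm{p.v.}\int_{\R^N}J(u(x)-u(y))K(x,y)\,dy .
\]
This article concerns nonnegative solutions of the Poisson equation
\begin{equation}\label{P}
\CL u=\nu
\end{equation}
in open subsets of $\R^N_*:=\R^N\setminus\{0\}$, and of the problem with absorption
\begin{equation}\label{A}
\CL u+g(u)=\nu\ \text{ in }\Omega\setminus\{0\},\qquad u=0\ \text{ in }\R^N\setminus\Omega .
\end{equation}
Here $\Omega$ is a bounded open set containing the origin and $g$ is continuous and nondecreasing with $g(0)=0$. The datum $\nu$ is a nonnegative Radon measure, whose mass near the origin may be infinite.

\subsection{Review of the literature}
For $p=2$ the operator has two power solutions $|x|^{\tau_-}$ and $|x|^{\tau_+}$, and the admissible data are those which integrate the weight $|x|^{\tau_+}$. This was shown for functions by Abdellaoui, Medina, Peral and Primo \cite{AMPP} and by Chen and Weth \cite{CW}. Measures were treated by Chen, Gkikas and Nguyen \cite{CGN1}, who went on in \cite{CGN2} to solve \eqref{A} for subcritical $g$, with or without a Dirac mass at the origin. That paper is our starting point. Two-sided bounds for the Green function follow from the heat kernel estimates of \cite{BGJP,JW}. All these results use linearity, through duality or through the substitution $u=|x|^{\tau_+}v$.

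For $p\ne2$ and $\mu=0$, the Green potential is replaced by the Wolff potential. This is the theorem of Kilpel\"ainen and Mal\'y \cite{KM}. Its nonlocal version is due to Kuusi, Mingione and Sire \cite{KMS}, and was extended to all $p>1$ in \cite{KLL,NOS}.

Much less is known when $p\neq2$ and $\mu\ne0$. For the local $p$-Laplacian with general potentials, Jaye and Verbitsky \cite{JV} bound solutions by expressions containing exponentials of auxiliary potentials. The constants in the exponents are not the same in the upper and lower bounds, so for the Hardy potential the exact powers are not determined. Isolated singularities of the local equation with absorption and $\nu=0$ are studied in \cite{BC}. In the nonlocal setting, the sharp Hardy inequality is due to Frank and Seiringer \cite{FS}, and the action of $\Lp$ on powers is described in \cite{DQ}. Weighted problems with $L^1$ data appear in \cite{AAB}, and the asymptotics of finite energy solutions of the critical equation in \cite{LSW}. We know of no earlier two-sided estimate for \eqref{P}, and of no characterization of its admissible data, when $p\neq2$ and $\mu\neq0$.

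\subsection{Framework, notion of solutions and main results}
For $-\frac N{p-1}<\tau<\frac{sp}{p-1}$ put $\sigma(\tau)=sp-N-(p-1)\tau\in(-N,sp)$ and
\[
h(\tau)=\int_0^\infty J(1-e^{\tau\xi})(1-e^{\sigma(\tau)\xi})\,\sk(\xi)\,d\xi,\qquad
\sk(\xi)=e^{N\xi}\int_{S^{N-1}}\frac{d\vartheta}{|e_1-e^\xi\vartheta|^{N+sp}} .
\]
Then $\Lp|x|^\tau=h(\tau)|x|^{(p-1)\tau-sp}$. The maximum of $h$ is attained at $\tau_c=-\frac{N-sp}p$, and $\mu_0:=-h(\tau_c)<0$ is the critical Hardy coupling. \textit{Throughout the paper we assume}
\[
\mu>\mu_0,\qquad \mu\ne0 .
\]
By Lemma \ref{lem:h}, the equation $h(\tau)+\mu=0$ has exactly two roots $\tau_-<\tau_c<\tau_+$, and both are nonzero. We write
\[
\alpha_\pm=(p-1)\tau_\pm,\qquad \sigma_\pm=sp-N-(p-1)\tau_\pm .
\]

Let $\CT(u)=\int_{\R^N}u^{p-1}(1+|y|)^{-N-sp}dy$. We say that $u_n\to u$ \textit{in $\CT$} if $u_n\to u$ a.e. and $u_n^{p-1}\to u^{p-1}$ in $L^1(\R^N;(1+|y|)^{-N-sp})$. For an open set $D$, let $\CW(D)$ be the set of $u\ge0$ on $\R^N$ with $u\in W^{s,p}_{\rm loc}(D)$ and $\CT(u)<\infty$. Test functions are elements of $W^{s,p}(\R^N)$ with compact support in $D$. Set
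\[
\CE(u,\varphi)=\frac12\iint J(u(x)-u(y))(\varphi(x)-\varphi(y))K\,dxdy,\qquad
\CE_\mu(u,\varphi)=\CE(u,\varphi)+\mu\int\frac{J(u)\varphi}{|x|^{sp}}dx .
\]

\begin{definition}\label{def}
Let $D\subset\R^N_*$ be open. A function $u\in\CW(D)$ is an \textit{energy supersolution} in $D$ if $\CE_\mu(u,\varphi)\ge0$ for all test functions $\varphi\ge0$. In this case $\CL u$ is a Radon measure on $D$.

A function $u$ is a \textit{solution} of \eqref{P} in $D$ if there are open sets $D_n\uparrow D$ and energy supersolutions $u_n$ in $D_n$ such that $u_n\to u$ in $\CT$ and $\CL u_n\to\nu$ vaguely in $D$.
\end{definition}

These are solutions obtained as limits of approximations, in the spirit of \cite{BG,KMS}. By Lemma \ref{lem:loc} they satisfy \eqref{P} in the sense of distributions. No behavior is prescribed at the origin. Our estimates involve a local Wolff potential and a linear potential:
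\[
\bW\nu(x)=\int_0^{|x|/2}\Big(\frac{\nu(B_\rho(x))}{\rho^{N-sp}}\Big)^{\frac1{p-1}}\frac{d\rho}\rho,
\]
\[
\bG\nu(x)=|x|^{\alpha_-}\int_{|y|\le|x|}|y|^{\sigma_-}d\nu(y)+|x|^{\alpha_+}\int_{|y|>|x|}|y|^{\sigma_+}d\nu(y).
\]
We also put $A(r)=\{r/e<|x|<er\}$ and $\sm_u(r)=r^{-N}\int_{A(r)}u^{p-1}dx$.

The principal result is the following.

\begin{theorem}\label{T1}
$(i)$ Every solution of \eqref{P} in $\R^N_*$ satisfies, for a.e. $x$,
\begin{equation}\label{main}
u(x)\asymp \bW\nu(x)+\big(\bG\nu(x)+\ell_0|x|^{\alpha_-}+\ell_\infty|x|^{\alpha_+}\big)^{\frac1{p-1}},
\end{equation}
where $\ell_0=\limsup_{r\to0}r^{-\alpha_-}\sm_u(r)$ and $\ell_\infty=\limsup_{r\to\infty}r^{-\alpha_+}\sm_u(r)$ are finite. The constants depend only on $N,s,p,\mu$.

$(ii)$ A solution in $\R^N_*$ exists if and only if
\begin{equation}\label{cond}
\int_{\R^N_*}\min\{|y|^{\sigma_-},|y|^{\sigma_+}\}\,d\nu(y)<\infty .
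\end{equation}
In that case, for any numbers $\ell_0,\ell_\infty\ge0$ there is a solution satisfying \eqref{main} with these numbers.
\end{theorem}

For $p=2$ one has $\sigma_\mp=\tau_\pm$, and \eqref{main} is the Green function estimate. For $p\ne2$ there are two new features. First, the kernel of $\bG$ is not symmetric, and the weight $|x|^{\sigma_-}$ is in general not a solution of $\CL u=0$. Indeed, as $\mu\to\infty$ we have $\sigma_-\to sp$ while $\tau_+\to\frac{sp}{p-1}$. Second, the masses of distant annuli are added \textit{before} the root $\frac1{p-1}$ is taken. When $\mu=0$, the Wolff potential adds the roots of the contributions of the outer annuli. So the assumption $\mu\ne0$ cannot be dropped.

There is also a local form of the solvability criterion.

\begin{theorem}\label{T2}
Let $\nu$ be a nonnegative Radon measure on $\Omega\setminus\{0\}$ with $\nu(\Omega\setminus B_r)<\infty$ for all $r>0$. The following are equivalent:

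$(a)$ $\int_{\Omega\setminus\{0\}}|x|^{\sigma_-}d\nu<\infty$;

$(b)$ equation \eqref{P} has a solution in $\Omega\setminus\{0\}$ which vanishes outside $\Omega$;

$(c)$ equation \eqref{P} has a solution in $B_r\setminus\{0\}$ for some $r>0$.
\end{theorem}

We turn to absorption. The two critical exponents are
\[
q_0=\frac{N(p-1)}{N-sp},\qquad q_1=p-1+\frac{sp}{|\tau_-|}.
\]
For $p=2$ they are the exponents $\frac N{N-2s}$ and $\frac{N+\tau_+}{-\tau_-}$ of \cite{CGN2}.

\begin{theorem}\label{T3}
Assume $\int_{\Omega\setminus\{0\}}|x|^{\sigma_-}d\nu<\infty$ and
\begin{equation}\label{gcond}
g\big(k(1+\bW\nu)\big)\in L^1_{\rm loc}(\Omega\setminus\{0\})\quad\text{for all }k>0 .
\end{equation}
Then \eqref{A} has a distributional solution with $0\le u\le C\big(\bW\nu+(\bG\nu)^{1/(p-1)}\big)$.
\end{theorem}

The potential $\bW\nu$ belongs locally to weak $L^{q_0}$. Hence \eqref{gcond} holds for every $\nu$ as soon as $\int_1^\infty g(t)t^{-1-q_0}dt<\infty$. The last result is the counterpart of a Dirac mass at the origin.

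\begin{theorem}\label{T4}
Let $\nu=0$ and $\ell>0$. Problem \eqref{A} has a solution $u\in\CW(\Omega\setminus\{0\})$ with $\lim_{x\to0}|x|^{-\tau_-}u(x)=\ell$ if and only if
\begin{equation}\label{g1}
\int_1^\infty g(t)\,t^{-1-q_1}\,dt<\infty .
\end{equation}
\end{theorem}

Here is the idea of the proofs. The weight $|x|^{\sigma_\pm}$ solves the equation linearized at $|x|^{\tau_\pm}$. If we test \eqref{P} with it, we get a nonlinear error at every scale, and these errors have no sign. We multiply the weight by $\theta(u/|x|^{\tau_\pm})$, where $\theta$ is a large positive or negative power. Up to an antisymmetric term, which integrates to zero, the error then has the sign of $\theta'$ (Lemma \ref{lem:two}). This is a non-symmetric version of the discrete Picone inequality of \cite{FS,BF}. To admit measures we flatten $\theta$ at infinity, as in \cite{BG}. The cost of flattening is absorbed because the kernel has large mass outside a small set, an observation used in \cite{SV}. An increasing $\theta$ gives the upper bound and a decreasing $\theta$ gives the lower bound.

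We do not treat $\mu=\mu_0$, signed data or uniqueness, which \cite{CGN2} does address for $p=2$.

\medskip
\noindent\textbf{Organization of the paper.} Section 2 contains the properties of $h$ and the estimates on a single annulus. Section 3 proves the weighted Picone inequality. Theorem \ref{T1} is proved in Section 4, and Theorems \ref{T2}--\ref{T4} in Section 5.

\medskip
\noindent\textbf{Notation.} Unless stated otherwise, $c$ and $C$ are positive constants depending only on $N,s,p,\mu$, and $X\asymp Y$ means $cY\le X\le CY$. We write $B_r=B_r(0)$, $t_x=\log|x|$, $dm=|x|^{-N}dx$ and $\bx=\min\{|\xi|,1\}$. We often use
\begin{equation}\label{J}
J(a)-J(b)\asymp(|b|+a-b)^{p-2}(a-b)\qquad(a>b).
\end{equation}

\section{Preliminary}

\subsection{Power solutions}
The image of the measure $|x|^{sp}K(x,y)dy$ under $y\mapsto\xi=t_y-t_x$ is $\sk(\xi)d\xi$. We have $\sk(\xi)\le C|\xi|^{-1-sp}$ for $|\xi|\le1$ and $\sk(\xi)\asymp\min\{e^{N\xi},e^{-sp\xi}\}$ for $|\xi|\ge1$. Given $\tau$ and $\xi$, we always write
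\[
z=e^{\tau\xi},\qquad\omega=e^{\sigma(\tau)\xi}.
\]
With this notation,
\begin{equation}\label{sym}
\sk(-\xi)=e^{(sp-N)\xi}\sk(\xi)=\omega z^{p-1}\sk(\xi).
\end{equation}

\begin{lemma}\label{lem:h}
The function $h$ is continuous, vanishes at $0$, and tends to $-\infty$ at both ends of its interval of definition. It is $C^1$ away from $0$, and there $h'(\tau)$ has the sign of $\tau_c-\tau$.
\end{lemma}
\begin{proof}[\textbf{Proof}]
The first assertions follow from the bounds on $\sk$. For $\tau\neq0$, differentiation gives
\[
h'(\tau)=(p-1)\int_0^\infty|1-z|^{p-2}(\omega-z)\,\xi\,\sk(\xi)\,d\xi ,
\]
and $\sigma(\tau)-\tau=p(\tau_c-\tau)$.
\end{proof}

We now fix some parameters. Choose $\tau_*\in(-\frac N{p-1},\tau_-)$ with $h(\tau_*)<0$, and let
\[
I=[\tau_*,\tau_+],\qquad V(\xi)=\sup_{\tau\in I}(1+z)^{p-1}(1+\omega).
\]
For $\tau\in I$, the numbers $0$, $(p-1)\tau$, $\sigma(\tau)$ and $sp-N$ stay in a compact subset of $(-N,sp)$. So there is $\epsilon_0>0$ with
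\begin{equation}\label{V}
V(\xi)\sk(\xi)\le Ce^{-2\epsilon_0|\xi|}\quad(|\xi|\ge1),\qquad\int_\R\bx^pV\sk\,d\xi<\infty .
\end{equation}
Let $\varkappa=\max\{p-1,\frac1{p-1}\}$ and fix $\gamma\in(0,1)$ such that
\begin{equation}\label{gamma}
(1+\varkappa)\gamma\le\frac{(p-1)sp}N,\qquad q:=p-1+\varkappa\gamma<\min\{p,q_0\}.
\end{equation}

\subsection{Local behavior away from the origin}
The next lemma adapts known arguments \cite{DKP,IMS,KMS} to equations with a potential.

\begin{lemma}\label{lem:loc}
Let $u\in\CW(B_2)$.

$(i)$ If $\Lp u\ge-F$ in $B_2$ and $\CT(u)+\|F\|_{L^1(B_2)}\le1$, then
\[
\int_{B_1}u^q\,dx+\int_{B_1}\int_{\R^N}|u(x)-u(y)|^{p-1}\min\{|x-y|,1\}K\,dydx\le C .
\]
A sequence $u_n$ of such functions has a subsequence converging a.e. in $B_1$. If $u_n\to u$ in $\CT$, then $\CE(u_n,\varphi)\to\CE(u,\varphi)$ for $\varphi\in C_c^\infty(B_1)$.

$(ii)$ If $\Lp u+\Lambda u^{p-1}\ge\nu\ge0$ in $B_2$, then $\nu(B_{1/2})+\CT(u)\le C(\Lambda)\einf_{B_1}u^{p-1}$.
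\end{lemma}
\begin{proof}[\textbf{Proof}]
(i) Let $0<\delta<p-1$ and $v=1+u$. Let $\chi\in C_c^\infty(B_2)$ be a cutoff equal to $1$ on $B_{3/2}$. If $a=v(x)>b=v(y)$, then $b^{-\delta}-a^{-\delta}\ge\delta a^{-1-\delta}(a-b)$, and Young's inequality gives
\[
(a-b)^{p-1}\big(\chi(x)^pa^{-\delta}-\chi(y)^pb^{-\delta}\big)\le-\frac\delta2\chi(y)^p\frac{(a-b)^p}{a^{1+\delta}}+C_\delta a^{p-1}|\chi(x)-\chi(y)|^p .
\]
Testing with $\chi^pv^{-\delta}$, we obtain
\begin{equation}\label{cacc}
\int_{B_{3/2}}\int_{B_{3/2}}\frac{|u(x)-u(y)|^p}{\max\{v(x),v(y)\}^{1+\delta}}K\,dxdy\le C_\delta .
\end{equation}
Thus $v^{(p-1-\delta)/p}$ is bounded in $W^{s,p}(B_{3/2})$. This gives the compactness and, by the Sobolev inequality, a bound for $u$ in $L^{\bar q}(B_{3/2})$ for every $\bar q<q_0$. For $E\subset B_{3/2}\times B_{3/2}$, H\"older's inequality and \eqref{cacc} yield
\[
\iint_E|u(x)-u(y)|^{p-1}|x-y|K\le C_\delta\Big(\iint_E\max\{v(x),v(y)\}^{(1+\delta)(p-1)}|x-y|^pK\Big)^{1/p}.
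\]
For small $\delta$ this shows that the integrand on the left is bounded in $L^1$ and equi-integrable. The remaining pairs are controlled by $\CT(u)$. The last assertion follows from Vitali's theorem.

(ii) By (i) and homogeneity, $\nu(B_{1/2})\le C(\Lambda)\CT(u)$. Let $\psi$ solve $\Lp\psi=c_0$ in $B_{3/2}$ and vanish outside. By \cite{IMS}, $\psi$ is bounded and $\inf_{B_1}\psi>0$. We choose $c_0>0$ so that $0\le\psi\le1$. For $k>0$ and $\varphi=(k\psi-u)^+$,
\[
\CE(k\psi,\varphi)-\CE(u,\varphi)\le(c_0+\Lambda)k^{p-1}\int\varphi .
\]
The integrand on the left is nonnegative. If $\varphi(x)>0$ and $u(y)>3k$, then
\[
J(k\psi(x)-k\psi(y))-J(u(x)-u(y))\ge(u(y)-k)^{p-1}-k^{p-1}\ge c\,u(y)^{p-1}.
\]
So the left-hand side is at least $c(\CT(u)-Ck^{p-1})\int\varphi$. If $k^{p-1}$ is a small multiple of $\CT(u)$, this forces $\varphi=0$.
\end{proof}

For $u\ge0$ put
\begin{align*}
\sn_u(r)={}&r^{sp}\int_{\R^N}\frac{u^{p-1}\,dy}{(r+|y|)^{N+sp}}+\Big(r^{-N}\int_{A(r)}u^q\,dx\Big)^{\frac{p-1}q}\\
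&+r^{sp-N}\int_{A(r)}\int_{\R^N}|u(x)-u(y)|^{p-1}\min\Big\{\frac{|x-y|}r,1\Big\}K\,dydx .
\end{align*}
Let $u$ be an energy supersolution in $\{e^{-5}r<|x|<e^5r\}$ and $\nu=\CL u$. By Lemma \ref{lem:loc}, scaling and covering,
\begin{equation}\label{harn}
\sn_u(r)\asymp\sm_u(r)\asymp\einf_{A(r')}u^{p-1},\qquad r^{sp-N}\nu(A(r))\le C\sm_u(r),
\end{equation}
whenever $e^{-2}r\le r'\le e^2r$.

We shall use the following upper Wolff estimate of Kim, Lee and Lee \cite[Section 5]{KLL}; see also \cite{KMS,NOS}. If $v\in\CW(D)$ and $\Lp v=\tilde\nu\ge0$ in $D$, then for a.e. $x$ and every $\rho$ with $B_{8\rho}(x)\subset D$,
\begin{equation}\label{KLL}
v(x)\le C\int_0^{8\rho}\Big(\frac{\tilde\nu(B_r(x))}{r^{N-sp}}\Big)^{\frac1{p-1}}\frac{dr}r+C\Big(\rho^{sp}\int_{\R^N}\frac{v(y)^{p-1}\,dy}{(\rho+|x-y|)^{N+sp}}\Big)^{\frac1{p-1}} .
\end{equation}
It is stated there for superharmonic functions, and $v$ has a superharmonic representative by \cite{KKP}.

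\begin{lemma}\label{lem:wolff}
Every solution of \eqref{P} in $\R^N_*$ satisfies $u(x)\asymp\bW\nu(x)+\sm_u(|x|)^{\frac1{p-1}}$ for a.e. $x$.
\end{lemma}
\begin{proof}[\textbf{Proof}]
By scaling we work near the unit sphere. In Steps 1 and 2, $u$ is an energy supersolution in $\{e^{-5}<|x|<e^5\}$.

\textit{Step 1: lower bound.} Let $x$ be a Lebesgue point with $|x|=1$. Put $\rho_i=4^{-i}$ and $B^i=B_{\rho_i}(x)$. Let $l_i=\einf_{B^i}u\le u(x)$ for $i\ge1$ and $l_i=0$ for $i\le0$. For $i\geq1$ set
\[
d_i=\rho_i^{\frac{sp}{p-1}}u(x)+\Big(\sum_{j\ge1}4^{-jsp}(l_i-l_{i-j})^{p-1}\Big)^{\frac1{p-1}},\qquad w=(u-l_i)^++d_i .
\]
Let $x'\in B_{\rho_i/2}(x)$. The differences $w(x')-w(y)$ and $u(x')-u(y)$ agree unless $u(y)<l_i$. In that case $y\notin B^i$ and
\[
J(w(x')-w(y))\ge0\ge J(u(x')-u(y))-Cw(x')^{p-1}-C(l_i-u(y))^{p-1}.
\]
Moreover $u(x')^{p-1}\le C\rho_i^{-sp}w(x')^{p-1}$. Hence $\Lp w+C\rho_i^{-sp}w^{p-1}\ge\nu$ in $B_{\rho_i/2}(x)$, and Lemma \ref{lem:loc}(ii) gives
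\[
\big(\rho_i^{sp-N}\nu(B^{i+2})\big)^{\frac1{p-1}}\le C(l_{i+1}-l_i+d_i).
\]
The second term of $d_i$ is at most $C\sum_j4^{-\frac{jsp}{2(p-1)}}(l_i-l_{i-j})$, and $\sum_i(l_i-l_{i-j})\le ju(x)$. Summing over $i$, and using \eqref{harn} for the remaining radii, we get the lower bound.

\textit{Step 2: upper bound.} Normalize $\sm_u(1)=1$ and let $|x_0|=1$. Let $v$ solve
\[
\Lp v=\Lp u+\mu^+|x|^{-sp}u^{p-1}=\nu+\mu^-|x|^{-sp}u^{p-1}\ \text{ in }B_{1/2}(x_0),\qquad v=u\ \text{ outside}.
\]
It exists by the theory of monotone operators, and $v\ge u$. Let $k=\einf_{B_{1/4}(x_0)}v$ and $\varphi=\min\{v-u,k\}$. Then $\CE(v,\varphi)-\CE(u,\varphi)\le Ck$, and the integrand on the left is nonnegative.

By Chebyshev's inequality, $u\le C_1$ on half of each of the balls $B_{1/4}(\pm x_0)$. If $k\ge4C_1$, the pairs taken from these two sets contribute at least $ck^p$. Hence $k\le C$, and $\CT(v)\le C$ by Lemma \ref{lem:loc}(ii). The same lemma gives $\int_{B_r(x)}u^{p-1}\le Cr^Nu(x)^{p-1}$ for small $r$ at Lebesgue points. So \eqref{KLL} yields
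\[
u(x)\le v(x)\le C_\rho+C\bW\nu(x)+C\rho^{\frac{sp}{p-1}}u(x)\quad\text{a.e. in }B_{1/4}(x_0).
\]
A fixed small $\rho$ gives the upper bound.

\textit{Step 3: passage to the limit.} Let $u_n$ be as in Definition \ref{def} and $\nu_n=\CL u_n$. The part of $\bW\nu_n$ over $\rho>\varepsilon$ converges pointwise to the corresponding part of $\bW\nu$. The part over $\rho<\varepsilon$ is at most $C(\varepsilon^{sp}\sup_{\rho<\varepsilon}\rho^{-N}\nu_n(B_\rho(x)))^{1/(p-1)}$. By the weak $(1,1)$ maximal inequality, this is locally small in measure, uniformly in $n$. Thus $\bW\nu_n\to\bW\nu$ a.e. along a subsequence. Since $\sm_{u_n}\to\sm_u$, both bounds persist.
\end{proof}

\section{A weighted Picone inequality}

\subsection{The two-point inequality}
Let $\tau_0=\frac13\min\{|\tau_-|,|\tau_+|\}$ and $\zeta(\tau)=\min\{1,(|\tau|/\tau_0-1)^+\}$, so that $\zeta=1$ near both roots. For $\tau\in I$ and $\xi\ne0$ put
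\[
\beta=\beta(\tau,\xi)=\zeta(\tau)|1-z|^{p-2}(z-\omega),
\]
with $\beta=0$ when $\zeta(\tau)=0$. Then $|\beta|+|J(1-z)|\le C\bx^{p-1}V$. By \eqref{sym}, $\beta\sk$ is an odd function of $\xi$.

Given a monotone, locally Lipschitz $\theta\ge0$, let $H(y)=y^{p-1}\theta(y)$ and let $\Theta$ be a primitive of $(p-1)y^{p-2}\theta(y)$. For $a\ge b$ define
\[
D_\theta=J(a-zb)\big(\theta(a)-\omega\theta(b)\big)-J(1-z)\big(H(a)-\omega H(b)\big)-\beta\big(\Theta(a)-\Theta(b)\big).
\]
This expression is linear in $\theta$ and vanishes for $a=b$.

\begin{lemma}\label{lem:two}
There are $\xi_0\in(0,1)$ and $k_0\geq1$ such that the following hold for $\tau\in I$, $\xi\neq0$ and $a>b>0$.

$(i)$ If $\zeta(\tau)=1$ and $\pm y\theta'(y)\ge k_0\theta(y)>0$ on $(b,a)$, then $\pm D_\theta\ge0$.

$(ii)$ Let $\delta>0$ and $\theta(y)=y^k$. If $k\ge k(\delta)$, then $D_\theta\ge-\delta\bx^pVH(a)$.

$(iii)$ If $\theta\le2$ and $\pm(\theta(a)-\theta(b))\ge\varepsilon\frac{a-b}a$ with $0<\varepsilon\le1$, then
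\[
\pm D_\theta\ge a^{p-1}\big(c\,\varepsilon\,\mathbf 1_{\{|\xi|\le\xi_0,\ b\le a/2\}}-C\varepsilon^{-\varkappa}\bx^pV\big).
\]
\end{lemma}
\begin{proof}[\textbf{Proof}]
Replacing $\theta(y)$ by $\theta(ay)$, we may assume $a=1$. Write $\varrho=1-b$, $[\theta]=\theta(1)-\theta(b)$, $[\Theta]=\Theta(1)-\Theta(b)$, $\Delta=J(1-zb)-J(b-zb)$ and $p_1=\min\{1,p-1\}$.

\textit{Step 1: $|\xi|\le\xi_0$.} Take $\xi_0$ so small that $\frac12\le z\le2$. An integration by parts gives
\begin{equation}\label{DS}
D_\theta=S+(1-\omega)\theta(b)\Delta-\big(\beta+J(1-z)\big)[\Theta],\qquad
S=\int_b^1\big[J(1-zb)-J(y-zy)\big]\theta'(y)\,dy .
\end{equation}
For $b\le y\le1$ we have $(1-zb)-(y-zy)=(1-y)+z(y-b)\asymp\varrho$. By \eqref{J}, $S$ has the sign of $[\theta]$, and
\[
|S|\asymp G\,|[\theta]|,\qquad\Delta\asymp G,\qquad\text{where }G=(|1-z|+\varrho)^{p-2}\varrho .
\]
Also $|1-\omega|\le C|\xi|$.

\textit{Case (i).} Here $|1-z|\asymp|\xi|$ and $D_\theta-S=(1-\omega)\big(\theta(b)\Delta-|1-z|^{p-2}[\Theta]\big)$. Let $\theta_*=\min_{[b,1]}\theta$. Replacing $\theta$ by the constant $\theta_*$ changes this expression by at most
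\[
C(|\xi|G+|\xi|^{p-1}\varrho)\,|[\theta]|\le C\xi_0^{p_1}G\,|[\theta]| .
\]
Next,
\[
|\xi|\,\big|\Delta-|1-z|^{p-2}(1-b^{p-1})\big|\le CG\varrho .
\]
Indeed, if $\varrho\le|1-z|/4$, both terms equal $(p-1)|1-z|^{p-2}b^{p-2}\varrho+O(|\xi|^{p-3}\varrho^2)$ by Taylor's formula. Otherwise $|\xi|\le C\varrho$ and $G\asymp\varrho^{p-1}$, and each term is estimated separately. Finally $|[\theta]|\ge k_0\theta_*\log(1/b)\ge k_0\theta_*\varrho$. Altogether
\[
|D_\theta-S|\le C(\xi_0^{p_1}+k_0^{-1})|S|\le|S|
\]
for $\xi_0$ small and $k_0$ large. We now fix $\xi_0$.

\textit{Case (ii).} For $k\ge p$ we have $\theta(b)\varrho\le[\theta]/k$ and $[\Theta]\le C\min\{[\theta]/k,\varrho\}$. By \eqref{DS},
\[
D_\theta\ge cG[\theta]-C|\xi|\theta(b)G-C|\xi|^{p-1}[\Theta].
\]
Let $0<\delta'<1$. If $\varrho<\delta'|\xi|$, then $G\le C(\delta')^{p_1}|\xi|^{p-1}$, so $D_\theta\ge-C(\delta')^{p_1}|\xi|^p$. If $\varrho\ge\delta'|\xi|$, then $|\xi|^{p-1}\le C_{\delta'}G$, so $D_\theta\ge(c-C_{\delta'}/k)G[\theta]$. Choose first $\delta'$ and then $k$.

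\textit{Case (iii).} Distinguishing $\varrho\ge|\xi|$ and $\varrho<|\xi|$, we find $|S|\ge c\varepsilon\varrho^p-C|\xi|^p$. By \eqref{DS} and Young's inequality,
\[
|D_\theta-S|\le C|\xi|(|\xi|+\varrho)^{p-1}+C|\xi|^{p-1}\varrho\le\tfrac c2\varepsilon\varrho^p+C\varepsilon^{-\varkappa}|\xi|^p .
\]

\textit{Step 2: $|\xi|>\xi_0$.} In case (iii), $|D_\theta|\le CV$. In case (ii), since $J(1-zb)\ge J(1-z)$,
\[
D_\theta\ge-\omega b^k\Delta-|\beta|[\Theta]\ge-CV\big(b^k(1-b)^{p_1}+k^{-1}\big).
\]
The last bracket tends to $0$ uniformly in $b$ as $k\to\infty$.

In case (i) we have $|1-z|\ge c(1+z)$ and $D_\theta=(p-1)|1-z|^{p-2}(zT_1+\omega T_2)$, where
\[
T_1=\int_b^a\Big[\theta(a)\Big|\frac{a-zy}{1-z}\Big|^{p-2}-\theta(y)y^{p-2}\Big]dy,\qquad
T_2=\int_b^a\Big[\theta(y)y^{p-2}-\theta(b)\Big|\frac{y-zb}{1-z}\Big|^{p-2}\Big]dy .
\]
Rescale so that $a=\theta(a)=1$ in $T_1$, and so that $b=\theta(b)=1$ in $T_2$. Both then take the form
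\[
\int_1^v\theta(y)y^{p-2}dy-F(v),\qquad F(v)=\int_1^v|1+\lambda(y-1)|^{p-2}dy,
\]
with $v>0$ and $|\lambda|\le C$. Put $n=p-1\pm k_0$. By the assumption on $\theta$, the first integral is at least $(v^n-1)/n$ for the upper sign and at most $(v^n-1)/n$ for the lower sign. So it suffices to show that, for all large $n$,
\begin{equation}\label{F}
\frac{1-v^{-n}}n\le F(v)\le\frac{v^n-1}n\qquad\text{for all }v>0 .
\end{equation}
On a fixed small interval $|v-1|\le c_1$ we have $|\log F'(v)|\le C|\log v|$, and \eqref{F} follows by integration. For $v\ge1+c_1$ it follows from $c\le F(v)\le Cv^p$, and for $v\le1-c_1$ from $-C\le F(v)\le-c$.
\end{proof}

When $\theta$ is continuous at $0$, the lemma extends to $b=0$ by continuity.

\subsection{Slowly varying powers}
Let $\tau:\R\to I$ be continuous and let $U$ be a positive radial function with $\frac d{dt}\log U(e^t)=\tau(t)$. To a pair $(x,y)$ we attach $\xi=t_y-t_x$ and the mean value $\bar\tau$ of $\tau$ between $t_x$ and $t_y$. From now on $z$, $\omega$ and $\beta$ are evaluated at $(\bar\tau,\xi)$, so that $z=U(y)/U(x)$. Put
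\[
h_U(t_x)=\lim_{\varepsilon\to0}\int_{|\xi|>\varepsilon}J(1-z)\,\sk\,d\xi,\qquad b_U(t_x)=\lim_{\varepsilon\to0}\int_{|\xi|>\varepsilon}\beta\,\sk\,d\xi .
\]

\begin{lemma}\label{lem:slow}
Assume that $\tau+J(\tau)$ is Lipschitz and $|(\tau+J(\tau))'|\le\epsilon\kappa$, where $\kappa>0$ is bounded and $\log\kappa$ is $\epsilon_0$-Lipschitz. Then both limits exist boundedly, and
\[
|h_U(t)-h(\tau(t))|+|b_U(t)|\le C\epsilon\kappa(t).
\]
\end{lemma}
\begin{proof}[\textbf{Proof}]
If $\bar\tau$ is replaced by $\tau(t)$, then by \eqref{sym} the first integral tends boundedly to $h(\tau(t))$ and the second vanishes. It remains to estimate the effect of this replacement.

Since $\bar\tau$ is a value of $\tau$ between $t$ and $t+\xi$, and $J$ is increasing,
\[
|\bar\tau-\tau(t)|+|J(\bar\tau)-J(\tau(t))|\le\epsilon\kappa(t)|\xi|e^{\epsilon_0|\xi|}.
\]
We have $J(1-e^{\tau\xi})=-J(\tau)J(\xi)E(\tau\xi)^{p-1}$ with $E(v)=(e^v-1)/v$, and $\log E$ is $1$-Lipschitz. Also $|\partial_\tau\beta|\le C\bx^{p-1}(1+|\xi|)V$, because $\zeta$ vanishes near $0$. Thus each integrand changes by at most
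\[
C\epsilon\kappa(t)\bx^p(1+|\xi|)^{p+1}e^{\epsilon_0|\xi|}V\sk ,
\]
which is integrable by \eqref{V}.
\end{proof}

For $u\in\CW(D)$ and a test function $\varphi$, symmetry gives
\begin{equation}\label{pv}
\CE(u,\varphi)=\lim_{\varepsilon\to0}\iint_{|\xi|>\varepsilon}J(u(x)-u(y))\varphi(x)K\,dxdy .
\end{equation}
In particular $\Lp U=h_UU^{p-1}|x|^{-sp}$ and $\CL|x|^{\tau_\pm}=0$ weakly in $\R^N_*$.

\subsection{The integrated inequality}
Let $U$ be as in Lemma \ref{lem:slow} and let $i\le j$ be integers. Put
\[
\Psi=|x|^{sp-N}U^{1-p},\qquad\eta(x)=\big(1-\mathrm{dist}(t_x,[i,j])\big)^+ .
\]
For $u\in\CW(D)$ with $D\supset\supp\eta$, set
\[
\phi=\frac uU,\qquad\lambda_n=\frac{\sn_u(e^n)}{U(e^n)^{p-1}},\qquad
\CR=\sum_{n=i}^j\big(e^{-\epsilon_0(n-i)}+e^{-\epsilon_0(j-n)}\big)\lambda_n .
\]
For a pair $(x,y)$ write $a=\phi(x)$, $b=\phi(y)$, $\underline\eta=\min\{\eta(x),\eta(y)\}$ and $d\pi=|x|^{sp}K\,dy\,dm(x)$.

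\begin{lemma}\label{lem:id}
Assume that on an interval containing $\phi(\supp\eta)$ the function $\theta$ is bounded and Lipschitz, and $|\Theta(y)|\le Cy^{p-1}$. Then, with a constant depending on $\theta$,
\[
\CE_\mu(u,\eta\Psi\theta(\phi))=\int\eta\big[(h_U+\mu)H(\phi)+b_U\Theta(\phi)\big]dm+\lim_{\varepsilon\to0}\iint_{a>b,\ |\xi|>\varepsilon}\underline\eta\,D_\theta\,d\pi+O(\CR).
\]
\end{lemma}
\begin{proof}[\textbf{Proof}]
The integrand in \eqref{pv} is $\eta(x)\theta(a)J(a-zb)\,d\pi$. Write
\[
\theta(a)J(a-zb)=J(1-z)H(a)+\beta\Theta(a)+T(x,y).
\]
The first two terms, together with the potential, give the single integral. In the third we split $\eta(x)=\underline\eta+(\eta(x)-\eta(y))^+$. Exchanging $x$ and $y$ multiplies $d\pi$ by $\omega z^{p-1}$, and
\[
T(x,y)+\omega z^{p-1}T(y,x)=D_\theta .
\]
So the part with $\underline\eta$ gives the double integral.

It remains to bound $\iint(\eta(x)-\eta(y))^+|T|\,d\pi$, where
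\[
|T|\le C\big(|a-zb|^{p-1}+\bx^{p-1}Va^{p-1}\big).
\]
If $\eta(x)>\eta(y)$, then $x\in\supp\eta$ and either $t_y<i$ or $t_y>j$. Suppose $t_y<i$ and put $r=e^i$. The points $x\in A(r)$ contribute at most $C\lambda_i$, because $|\eta(x)-\eta(y)|\le\bx\le C\min\{|x-y|/r,1\}$. For $t_x\ge i+1$ we use $|T|\le C(Va^{p-1}+(zb)^{p-1})$. By \eqref{V}, the first term contributes at most $C\sum_{n=i}^je^{-\epsilon_0(n-i)}\lambda_n$. The second contributes at most
\[
C\int_{|x|>er}\frac{\Psi(x)}{|x|^{N+sp}}dx\int_{B_r}u^{p-1}dy\le Cr^{N-sp}\Psi(r)\,\sn_u(r)=C\lambda_i ,
\]
since $\frac d{dt}\log\Psi(e^t)=\sigma(\tau(t))\le\sigma(\tau_*)<sp$. The case $t_y>j$ is the same, using $\sigma(\tau(t))\ge\sigma_+>-N$.
\end{proof}

\begin{proposition}\label{prop:key}
$(i)$ There are $\epsilon>0$ and $U\asymp\max\{|x|^{\tau_-},|x|^{\tau_+}\}$ with the following property. For every $\Lambda\geq1$ there is an increasing Lipschitz function $\theta_+$, with $0<\theta_+\le2$ on $(0,\infty)$, such that
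\[
\CE_\mu(u,\eta\Psi\theta_+(\phi))\ge c\int\eta\,e^{-\epsilon|t_x|}\phi^{p-1}\theta_+(\phi)\,dm-C(\Lambda)\CR
\]
whenever $\lambda_n\le\Lambda$ for $i\le n\le j$.

$(ii)$ Let $U=|x|^{\tau_-}$ or $U=|x|^{\tau_+}$. For every $\Lambda\geq1$ there is a bounded Lipschitz function $\theta_-\ge1$ on $[1,\infty)$ such that
\[
\CE_\mu(u,\eta\Psi\theta_-(\phi))\le C(\Lambda)
\]
whenever $\lambda_n\le\Lambda$ for $i\le n\le j$ and $\phi\ge1$ on $\supp\eta$.

The constants do not depend on $i$ and $j$.
\end{proposition}
\begin{proof}[\textbf{Proof}]
For $k\ge k_0$ and $M\ge1$ define
\[
\theta_+(y)=\begin{cases}(y/M)^k,&y\le M,\\ 2-(M/y)^\gamma,&y>M,\end{cases}\qquad
\theta_0(y)=1+\Big(1+\frac yM\Big)^{-\gamma},\qquad
\theta_-(y)=\Big(\frac yM\Big)^{-3k_0}+\theta_0(y).
\]

\textit{Step 1: large values of $\phi$.} Let $D$ denote $D_{\theta_+}$ or $-D_{\theta_0}$. We claim that for a suitable $M=M(\Lambda)$,
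\begin{equation}\label{large}
\iint_{a>\max\{b,M\}}\underline\eta\,D\,d\pi\ge-C(\Lambda)(\lambda_i+\lambda_j).
\end{equation}
If $a>\max\{b,M\}$, both $\theta_+(a)-\theta_+(b)$ and $\theta_0(b)-\theta_0(a)$ are at least $\frac\gamma4(M/a)^\gamma\frac{a-b}a$. So Lemma \ref{lem:two}(iii) gives, with constants independent of $k$ and $M$,
\begin{equation}\label{large2}
D\ge a^{p-1}\Big(c\,(a/M)^{-\gamma}\mathbf 1_{\{|\xi|\le\xi_0,\ b\le a/2\}}-C(a/M)^{\varkappa\gamma}\bx^pV\Big).
\end{equation}
The negative term is at most $Ca^q\bx^pV$. It is integrable, so the truncation $|\xi|>\varepsilon$ can be removed by monotone convergence. Its integral over $x\in A(e^i)\cup A(e^j)$ is at most $C(\Lambda)(\lambda_i+\lambda_j)$.

Now fix $x$ with $i+1\le t_x\le j-1$ and $a>M$. Then $\underline\eta=1$ for $|\xi|\le1$. By Chebyshev's inequality, the set $\{y:|\xi|\le1,\ b>a/2\}$ has volume at most $C\Lambda a^{1-p}|x|^N$. Let $\rho=(C'\Lambda a^{1-p})^{1/N}$ with $C'$ large. If $M$ is large, then $|\xi|\le\xi_0$ on $B_{\rho|x|}(x)$, and $b\le a/2$ on at least half of this ball. Hence
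\[
\int_{|\xi|\le\xi_0,\ b\le a/2}|x|^{sp}K\,dy\ge c\rho^{-sp}=c\,(a^{p-1}/\Lambda)^{sp/N}.
\]
By \eqref{gamma}, the integral in $y$ of the bracket in \eqref{large2} is at least
\[
(a/M)^{\varkappa\gamma}\big(c\,(M^{p-1}/\Lambda)^{sp/N}-C\big).
\]
This is nonnegative for large $M$, and \eqref{large} follows.

\textit{Step 2: proof of (ii).} Here $h_U+\mu=b_U=0$ and $\zeta(\bar\tau)=1$. We take $\Theta(1)=0$. On $(0,M]$ we have $-y\theta_-'\ge k_0\theta_-$, so $D_{\theta_-}\le0$ for $a\le M$ by Lemma \ref{lem:two}(i). For $a>M$, the same lemma applied to the pure power gives $D_{\theta_-}\le D_{\theta_0}$. The claim follows from Lemma \ref{lem:id}, \eqref{large} and $\CR\le C\Lambda$.

\textit{Step 3: proof of (i).} For $0<\epsilon\le\epsilon_0$ let $\kappa(t)=e^{-\epsilon|t|}$ and define $\tau(t)$ by
\[
\tau(t)+J(\tau(t))=\frac{\tau_-+J(\tau_-)+e^{\epsilon t}\big(\tau_++J(\tau_+)\big)}{1+e^{\epsilon t}} .
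\]
Since $\tau_\pm\ne0$, the distance from $\tau(t)$ to $\{\tau_-,\tau_+\}$ is comparable to $\kappa(t)$, uniformly in $\epsilon$. So $h(\tau(t))+\mu\ge3c\kappa(t)$ by Lemma \ref{lem:h}. Also $|(\tau+J(\tau))'|\le C\epsilon\kappa$.

We take $\theta=\theta_+$ and $\Theta(0)=0$, so that $0\le\Theta\le H$. By Lemma \ref{lem:slow} we can fix $\epsilon$, independently of $k$ and $M$, such that
\[
(h_U+\mu)H+b_U\Theta\ge2c\kappa H .
\]
With $U(1)=1$ we have $U\asymp\max\{|x|^{\tau_-},|x|^{\tau_+}\}$, because $\kappa$ is integrable.

Consider the pairs with $b<a\le M$. If $\zeta(\bar\tau)=1$, then $D_{\theta_+}\ge0$ by Lemma \ref{lem:two}(i). If $\zeta(\bar\tau)<1$, the segment from $t_x$ to $t_y$ meets the bounded set $\{t:|\tau(t)|\le2\tau_0\}$, so $|\xi|\ge|t_x|-C$. By Lemma \ref{lem:two}(ii) and \eqref{V}, these pairs contribute at least $-C\delta\int\eta\kappa H(\phi)\,dm$. Fix $\delta$ with $C\delta\le c$, and then $k\ge\max\{k_0,k(\delta)\}$. Lemma \ref{lem:id} and \eqref{large} complete the proof.
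\end{proof}

\section{The Poisson equation with measure data}

\subsection{Growth of supersolutions}

\begin{lemma}\label{lem:growth}
Let $i\le j$ be integers and let $u$ be an energy supersolution in $\{i-5<t_x<j+5\}$. Then
\[
e^{-\alpha_-i}\sm_u(e^i)\le Ce^{-\alpha_-j}\sm_u(e^j),\qquad e^{-\alpha_+j}\sm_u(e^j)\le Ce^{-\alpha_+i}\sm_u(e^i).
\]
\end{lemma}
\begin{proof}[\textbf{Proof}]
We prove both inequalities together. For the first, scale so that $i=0$ and put $\tau=\tau_-$, $\bar t=t$. For the second, scale so that $j=0$ and put $\tau=\tau_+$, $\bar t=-t$. Let $L=j-i$, $\Phi_x=|x|^\tau$ and $\phi=u/\Phi$. In both cases $|x|^{N-sp}\Phi_x^p=e^{-\delta\bar t_x}$ with $\delta=p|\tau-\tau_c|>0$.

We may assume $u\not\equiv0$. Let $M\ge2$ be a constant to be chosen. By \eqref{harn} we can normalize $u$ so that $\phi\ge M$ on $\{|\bar t|\le2\}$ and $\sm_u(1)\le CM^{p-1}$. We must show that $\phi\ge c$ near $\bar t=L$.

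Let $\theta(y)=(y^{1-p}-y)^+$, $H(y)=(1-y^p)^+$ and $\chi=\mathbf 1_{\{\bar t>0\}}\min\{1,(L+1-\bar t)^+\}$. Then $\chi\Phi\theta(\phi)$ and $\chi\Phi H(\phi)$ are test functions, since they vanish for $|\bar t|\le2$ and $\phi$ is locally bounded below. Subtracting $\CE_\mu(\Phi,\chi\Phi H(\phi))=0$ from $\CE_\mu(u,\chi\Phi\theta(\phi))\ge0$, we get, in the sense of \eqref{pv},
\begin{equation}\label{Pint}
\iint\chi(x)P(x,y)K\,dxdy\ge0,\qquad P=\Phi_xH(a)\Big[J\Big(\Phi_x-\frac ba\Phi_y\Big)-J(\Phi_x-\Phi_y)\Big],
\end{equation}
where $a=\phi(x)$ and $b=\phi(y)$. Put $\varpi(Y)=(\Phi_x+Y)^{p-2}Y$. Since $b\ge0$, \eqref{J} gives $P\le C\Phi_xH(a)\varpi(\Phi_y)$.

\textit{Step 1: pairs with $\bar t_y<0$.} Only points with $\bar t_x>2$ and $a<1$ contribute. For them $K\asymp(1+|x|)^{-N-sp}(1+|y|)^{-N-sp}$. One of $\Phi_x,\Phi_y$ is at most $1$, so $\varpi(\Phi_y)\le C\varpi(1)(1+\Phi_y^{p-1})$. On the other hand, if $-1<\bar t_y<0$, then $b/a\ge M$ and
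\[
P\le-c\,\Phi_xH(a)\varpi(M)\le-cM^{\min\{1,p-1\}}\Phi_xH(a)\varpi(1).
\]
As $\CT(\Phi)<\infty$, we can fix $M$ so that $\int_{\bar t_y<0}PK\,dy\le0$ for every such $x$.

\textit{Step 2: the cutoff.} For the other pairs, split $\chi(x)=\min\{\chi(x),\chi(y)\}+(\chi(x)-\chi(y))^+$. The second part vanishes unless $\bar t_x<L+1$ and $\bar t_y>\max\{L,\bar t_x\}$. Among these pairs, those with $|\xi|\ge1$ contribute at most
\[
C\iint_{\bar t_x<L+1,\ \bar t_y>\max\{L,\bar t_x+1\}}\max\{\Phi_x,\Phi_y\}^{p-1}\min\{\Phi_x,\Phi_y\}K\,dxdy=Ce^{-\delta L}.
\]
The integral converges because $-N<(p-1)\tau<sp$, and its value follows by scaling. For $|\xi|<1$ we use
\[
|P|\le\Phi_x\big(a^{1-p}|u(x)-u(y)|^{p-1}+|\Phi_x-\Phi_y|^{p-1}\big)
\]
together with \eqref{harn}, and again obtain $Ce^{-\delta L}$.

\textit{Step 3: the symmetric part.} Let $\Pi(z,v)=|1-z|^p-J(1-zv)(1-zv^{1-p})$. Then $\Pi(z,1)=0$ and
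\[
\partial_v\Pi=(p-1)z|1-zv|^{p-2}(1-v^{-p}).
\]
Hence $\Pi\ge0$. Moreover $\Pi(z,v)\ge c\min\{|\log v|,1\}^2$ when $z=e^{\tau\xi}$ with $1\le|\xi|\le3$.

The sum $P(x,y)+P(y,x)$ does not decrease when $a,b$ are replaced by $\bar a=\min\{a,1\}$ and $\bar b=\min\{b,1\}$. After this replacement it equals
\[
-\Phi_x^p\big[\Pi(z,\bar b/\bar a)+\bar a^p\,\Pi(z\bar b/\bar a,\bar a/\bar b)\big].
\]
Let $S_n=\{n<\bar t<n+1\}$ and $w=\log\min\{\phi,1\}$. By \eqref{Pint} and Steps 1 and 2,
\[
\int_{S_n}\int_{S_{n+2}}\min\{|w(x)-w(y)|,1\}^2\,dm\,dm\le Ce^{-\delta(L-n)},\qquad0\le n\le L-3 .
\]
Let $w_n$ be a median of $w$ on $S_n$. At least a quarter of the pairs satisfy $|w(x)-w(y)|\ge|w_n-w_{n+2}|$. So there is a constant $L_0$ such that $|w_n-w_{n+2}|\le Ce^{-\delta(L-n)/2}$ for $n\le L-L_0$. Since $w_0=0$, we get $w_n\ge-C$ for even $n\le L-L_0$. A bounded number of applications of \eqref{harn} finishes the proof.
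\end{proof}

\subsection{Two-sided estimates and existence}

\begin{proposition}\label{prop:lower}
If $u$ is a solution of \eqref{P} in $B_{e^6}\setminus\{0\}$, then $\int_{|y|\le1}|y|^{\sigma_-}d\nu\le C\sm_u(1)$. If $u$ is a solution in $\{|x|>e^{-6}\}$, then $\int_{|y|\ge1}|y|^{\sigma_+}d\nu\le C\sm_u(1)$.
\end{proposition}
\begin{proof}[\textbf{Proof}]
Let $n_0<0$ and first let $u\not\equiv0$ be an energy supersolution in $\{n_0-5<t_x<5\}$. Take $U=|x|^{\tau_-}$, so that $\Psi=|x|^{\sigma_-}$. By Lemma \ref{lem:growth} and \eqref{harn}, the nondecreasing sequence $\bar\lambda_n=\max_{n_0\le n'\le n}\lambda_{n'}$ is comparable to $\lambda_n$. The integers in $[n_0,0]$ are therefore partitioned into the intervals
\[
I_l=\{n:\ 2^{-l-1}\bar\lambda_0<\bar\lambda_n\le2^{-l}\bar\lambda_0\},\qquad l\ge0 .
\]
Let $I_l=[i,j]$ be nonempty and let $\eta_l$ be its cutoff. By \eqref{harn}, the function $(c\,2^{-l}\bar\lambda_0)^{-1/(p-1)}u$ satisfies the assumptions of Proposition \ref{prop:key}(ii) with $\Lambda=C$. Since $\theta_-\ge1$, it follows that
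\[
\int\eta_l\Psi\,d\nu\le C2^{-l}\bar\lambda_0 .
\]
The sum of the $\eta_l$ is the cutoff $\eta$ of $[n_0,0]$. Thus $\int\eta\Psi\,d\nu\le C\sm_u(1)$.

This inequality passes to the limit in Definition \ref{def}, and we then let $n_0\to-\infty$. The second assertion is proved in the same way, with $U=|x|^{\tau_+}$ and the order of the annuli reversed.
\end{proof}

\begin{proposition}\label{prop:mean}
If $u$ is a solution of \eqref{P} in $\R^N_*$, then
\[
\sm_u(|x|)\asymp\bG\nu(x)+\ell_0|x|^{\alpha_-}+\ell_\infty|x|^{\alpha_+}.
\]
\end{proposition}
\begin{proof}[\textbf{Proof}]
By scaling let $|x|=1$. Lemma \ref{lem:growth} and the comparability of $\sm_u$ at comparable radii pass to the limit in Definition \ref{def}. Hence $\ell_0+\ell_\infty\le C\sm_u(1)$. With Proposition \ref{prop:lower} this gives the lower bound.

For the upper bound take $U$ from Proposition \ref{prop:key}(i), so that $\Psi\asymp\min\{|x|^{\sigma_-},|x|^{\sigma_+}\}$. Let $j\geq2$ and $i=-j$. First let $u$ be an energy supersolution in $\{|t_x|<j+5\}$ with $\sm_u(1)=1$. By Lemma \ref{lem:growth} and \eqref{harn}, $\lambda_n\le C$ for $|n|\le j$.

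For every $y_0>0$ we have $\phi^{p-1}\theta_+(\phi)\ge\theta_+(y_0)(\phi^{p-1}-y_0^{p-1})$. A small fixed $y_0$ gives $\int_{A(1)}\phi^{p-1}\theta_+(\phi)\,dm\ge c$. Since $\theta_+\le2$, Proposition \ref{prop:key}(i) yields $2\int\eta\Psi\,d\nu\ge c-C\CR$. By homogeneity and \eqref{harn},
\[
\sm_u(1)\le C\int\eta\Psi\,d\nu+C\sum_{|n|\le j}e^{-\epsilon_0(j-|n|)}\frac{\sm_u(e^n)}{\max\{e^{\alpha_-n},e^{\alpha_+n}\}} .
\]
This inequality passes to solutions. As $j\to\infty$, the upper limit of the sum is at most $C(\ell_0+\ell_\infty)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Part (i) and the necessity of \eqref{cond} follow from Proposition \ref{prop:mean} and Lemma \ref{lem:wolff}.

Assume \eqref{cond} and let $\ell_0,\ell_\infty\ge0$. Let $f_n$ be the mollification of $\mathbf 1_{\{1/n<|x|<n\}}\nu$ at radius $n^{-2}$, plus $\ell_0\psi_n^-+\ell_\infty\psi_n^+$. Here $0\le\psi_n^\pm\in C_c^\infty(A(n^{\pm1}))$ and $\int|x|^{\sigma_\pm}\psi_n^\pm\,dx=1$. Then $f_n\to\nu$ vaguely in $\R^N_*$, and
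\begin{equation}\label{Gn}
\bG f_n(x)\to\bG\nu(x)+\ell_0|x|^{\alpha_-}+\ell_\infty|x|^{\alpha_+}.
\end{equation}
The Hardy inequality of \cite{FS} states that $\CE(v,v)\ge h(\tau_c)\int|v|^p|x|^{-sp}dx$ on the homogeneous space $\dot W^{s,p}(\R^N)$. Hence the functional $\frac1p\CE_\mu(v,v)-\int f_nv$ is coercive there. If $v_l\to v$ weakly and a.e., the Brezis--Lieb lemma gives
\[
\CE_\mu(v_l,v_l)=\CE_\mu(v,v)+\CE_\mu(v_l-v,v_l-v)+o(1)\ge\CE_\mu(v,v)+o(1).
\]
So there is a minimizer $v_n$, which we may replace by $|v_n|$. It is an energy supersolution with $\CL v_n=f_n$.

By the Hardy and H\"older inequalities, $\sm_{v_n}(r)\le C_nr^{(p-1)\tau_c}$. Thus both upper limits in part (i) vanish for $v_n$, and Proposition \ref{prop:mean} gives
\[
\sm_{v_n}(|x|)\asymp\bG f_n(x)\le C(\nu,\ell_0,\ell_\infty)\max\{|x|^{\alpha_-},|x|^{\alpha_+}\}.
\]
Since $-N<\alpha_-<\alpha_+<sp$, this bound and Lemma \ref{lem:loc}(i) provide a subsequence converging in $\CT$. Its limit is a solution of \eqref{P}. It satisfies \eqref{main} by \eqref{Gn} and Lemma \ref{lem:wolff}.
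\end{proof}

\section{The problem with absorption}

\subsection{Measures on $\Omega\setminus\{0\}$}
We use the method of sub- and supersolutions in the following form.

\begin{lemma}\label{lem:sub}
Let $D\Subset\R^N_*$ be open and $f\in L^\infty(\R^N)$. Let $w\le v$ belong to $\CW(\R^N_*)$, with $g(v)$ locally bounded and
\[
\CL w+g(w)\le f\le\CL v+g(v)\quad\text{in }\R^N_* .
\]
Then there is $u\in\CW(\R^N_*)$ with $w\le u\le v$, $u=w$ outside $D$ and $\CL u+g(u)=f$ in $D$.
\end{lemma}
\begin{proof}[\textbf{Proof}]
Let $Z(x,y)=\mu|x|^{-sp}\bar y^{\,p-1}+g(\bar y)-f(x)$, where $\bar y$ is the projection of $y$ onto $[w(x),v(x)]$. Then $|Z|$ is bounded by a fixed function in $L^{p/(p-1)}(D)$. Minimizing the corresponding coercive functional, we find $u$ such that $u-w\in W^{s,p}(\R^N)$ vanishes outside $D$ and $\Lp u+Z(x,u)=0$ in $D$.

For $\varphi=(u-v)^+$ we get $\CE(u,\varphi)\le\CE(v,\varphi)$, so $\varphi=0$ by the strict monotonicity of $J$. In the same way $(w-u)^+=0$.
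\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Extend $\nu$ by zero. Let $f_n$ and $v_n\to v$ be as in the proof of Theorem \ref{T1}, with $\ell_0=\ell_\infty=0$. Put $\varepsilon=n^{-2}$. The integral of $f_n$ over $B_\rho(x)$ is at most $\nu(B_{2\rho}(x))$ if $\rho\ge\varepsilon$, and at most $C(\rho/\varepsilon)^N\nu(B_{2\varepsilon}(x))$ if $\rho<\varepsilon$. By \eqref{main}, for each compact $E\subset\R^N_*$ there is therefore $k_E$ with
\[
v_n\le k_E(1+\bW\nu)\quad\text{a.e. in }E,\text{ for all large }n .
\]
Apply Lemma \ref{lem:sub} in $D_n=\Omega\setminus\overline{B_{1/n}}$, with the nonlinearity $g_n=\min\{g,n\}$, the datum $f_n$ and the pair $0\le v_n$. This gives $u_n$ with $0\le u_n\le v_n$ and $u_n=0$ outside $D_n$. Moreover
\[
\Lp u_n\ge-g(v_n)-|\mu||x|^{-sp}v_n^{p-1}\quad\text{in }D_n .
\]
By \eqref{gcond}, the right-hand side is bounded in $L^1_{\rm loc}(\Omega\setminus\{0\})$. Lemma \ref{lem:loc}(i) gives a subsequence with $u_n\to u$ a.e. The convergence also holds in $\CT$, because $u_n\le v_n$. By dominated convergence, $g_n(u_n)\to g(u)$ in $L^1_{\rm loc}(\Omega\setminus\{0\})$. Using Lemma \ref{lem:loc}(i) again, we obtain
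\[
\CE_\mu(u,\varphi)+\int g(u)\varphi\,dx=\int\varphi\,d\nu\qquad\text{for all }\varphi\in C_c^\infty(\Omega\setminus\{0\}).
\]
The pointwise bound follows from $u\le v$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
For $g=0$, the functions $u_n$ of the preceding proof are energy supersolutions in $D_n$. So $u$ is a solution in the sense of Definition \ref{def}, and (a) implies (b). Clearly (b) implies (c). Finally, (c) implies (a) by Proposition \ref{prop:lower} and scaling.
\end{proof}

\subsection{Singularities concentrated at $0$}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
Replacing $g$ by $\ell^{1-p}g(\ell\,\cdot)$, we may assume $\ell=1$. Put $\Phi=|x|^{\tau_-}$ and $F(t)=g(e^{\tau_-t})e^{(sp-\alpha_-)t}$. Then \eqref{g1} is equivalent to $\int_{-\infty}^0F\,dt<\infty$. It is also equivalent to $\int_{B_1}g(\Phi/2)|x|^{\sigma_-}dx<\infty$.

\textit{Step 1: necessity.} Near the origin $\Phi/2\le u\le2\Phi$. We claim that $\sn_u(r)\le Cr^{\alpha_-}$ for small $r$, with $C$ depending on $u$. For the first two terms of $\sn_u$ this follows from $-N<\alpha_-<sp$. For the third, let $w=(C_1r^{\tau_-}-u)^+$, with $C_1$ so large that $w>0$ on $\{e^{-5}r<|x|<e^5r\}$. Since $g(u)\ge0$,
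\[
\Lp w\ge-\Lp u-Cr^{\alpha_--sp}\ge-Cr^{\alpha_--sp}\quad\text{in }\{e^{-4}r<|x|<e^4r\}.
\]
Lemma \ref{lem:loc}(i), applied to $w$, proves the claim.

Now apply Lemma \ref{lem:id} with $U=\Phi$, $\theta(y)=y^{k_0}$ and a fixed, sufficiently negative $j$. We have $D_\theta\ge0$ by Lemma \ref{lem:two}(i), and $\CR\le C$. Hence
\[
\int\eta\,|x|^{\sigma_-}\phi^{k_0}g(u)\,dx=-\CE_\mu(u,\eta\Psi\phi^{k_0})\le C .
\]
Letting $i\to-\infty$ gives \eqref{g1}.

\textit{Step 2: a subsolution.} Assume \eqref{g1}. Let $\kappa_*=\tau_--\tau_*$. We shall choose positive numbers $\epsilon,L,\Lambda,T$, in this order. Put
\[
\kappa_0(t)=\kappa_*\min\{e^{\epsilon(t+T)},1\},\qquad
\kappa_1(t)=\Lambda\int_{-\infty}^{L-T}e^{-\epsilon|t-t'|}F(t')\,dt',\qquad\kappa=\max\{\kappa_0,\kappa_1\}.
\]
Given $\epsilon$, $L$ and $\Lambda$, we take $T$ so large that $\kappa_1\le\kappa_*$, $\int_\R\kappa_1\le1$ and $B_{e^{L-T}}\Subset\Omega$. Let
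\[
U=\Phi\exp\Big(-\int_{-\infty}^{t_x}\kappa\,dt\Big),\qquad w=\big(U-U(e^{L-T})\big)^+ .
\]
Then $\tau(t)=\tau_--\kappa(t)\in I$ and $|\kappa'|\le\epsilon\kappa$. Also $\tau(t)=\tau_*$ for $t\ge-T$. By Lemmas \ref{lem:h} and \ref{lem:slow}, we can fix $\epsilon\le\min\{\epsilon_0,|\tau_-|\}$ such that
\[
h_U+\mu\le-2c\kappa\ \text{ on }\R,\qquad h_U\le-2c\kappa\ \text{ for }t\ge-T .
\]
We have $J(w(x)-w(y))\le\mathbf 1_{\{w(x)>0\}}J(U(x)-U(y))$. So \eqref{pv} gives, weakly in $\R^N_*$,
\[
\CL w\le\mathbf 1_{\{w>0\}}\big[h_U+\mu(w/U)^{p-1}\big]U^{p-1}|x|^{-sp}.
\]
The bracket is at most $-2c\kappa$ if $\mu>0$, and also if $\mu<0$ and $t\ge-T$. If $\mu<0$ and $t<-T$, it is at most
\[
-2c\kappa+C\,\frac{U(e^{L-T})}{U(e^t)}\le-2c\kappa+Ce^{\tau_-L}\kappa_0 .
\]
We fix $L$ so that the bracket is at most $-c\kappa$ in all cases.

On $\{w>0\}$ we have $\Phi\le CU$, with $C$ independent of $\Lambda$ and $T$. By the monotonicity of $g$ we also have $F(t)\le C\int_{t-1}^tF\le C\Lambda^{-1}\kappa(t)$ there. Therefore
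\[
g(w)\le g(\Phi)=F(t_x)\Phi^{p-1}|x|^{-sp}\le C\Lambda^{-1}\kappa\,U^{p-1}|x|^{-sp}\quad\text{on }\{w>0\}.
\]
For large $\Lambda$ we get $\CL w+g(w)\le0$ in $\R^N_*$. Moreover $w\le\Phi$, $w=0$ outside $\Omega$, and $w/\Phi\to1$ at the origin.

\textit{Step 3: existence.} Apply Lemma \ref{lem:sub} in $\Omega\setminus\overline{B_{1/n}}$ with $f=0$ and the pair $w\le\Phi$. We obtain solutions $u_n$ with $w\le u_n\le\Phi$ which vanish outside $\Omega$. By Lemma \ref{lem:loc}(i), a subsequence converges in $\CT$ to a distributional solution $u$ of \eqref{A}. As $u$ is locally bounded, \eqref{cacc} and Fatou's lemma show that $u\in\CW(\Omega\setminus\{0\})$. Finally, $w\le u\le\Phi$ gives $u/\Phi\to1$ at the origin.
\end{proof}

\end{document}
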